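\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{corlet}[thmlet]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\hl}[1]{\textbf{\boldmath #1}}

\title{Unicuspidal symplectic curves and their algebraic realization}
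\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a rational unicuspidal symplectic curve of nonnegative index is symplectically isotopic to an algebraic curve. This happens exactly when its class pairs nonnegatively with all smooth rational curves of square at most $-2$. We prove this for cusps with one Puiseux pair in every Hirzebruch surface and every surface with a nodal anticanonical curve, and for arbitrary cusps in very general blowups of the plane. We also settle two conjectures of McDuff and Siegel, one on odd Hirzebruch surfaces and one on almost toric fibrations. Finally, we show that the criterion fails for some rational surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Brief summary}

McDuff and Siegel \cite{MS25} traced the steps of the infinite staircases of rigid del Pezzo surfaces to rational curves with a single cusp, and proved that these curves can be chosen algebraic. For the first Hirzebruch surface they proved more: an index zero $(p,q)$-unicuspidal symplectic curve exists in a given homology class only if an algebraic one does. In this paper:
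\begin{itemize}
\item We deform each given symplectic curve to an algebraic one. We allow every nonnegative index and, in rigid del Pezzo surfaces and very general blowups of $\CP^2$, every cusp type.
\item We treat all Hirzebruch surfaces, and prove the existence of the curves predicted in \cite[\S6.5]{MS25}.
\item We prove \cite[Conj.~G]{MS25}, which derives all index zero curves from almost toric fibrations.
\item We disprove the natural extension of our criterion to all complex structures.
\end{itemize}

In \S\ref{sec:move} we move the cusp to a chosen position in the complex surface. In \S\ref{sec:obs} we show that the curve survives this motion unless there is a very negative rational curve whose complement has log Kodaira dimension $-\infty$. Excluding such curves in Hirzebruch surfaces is the hardest step, and we do it by a residue computation in \S\ref{sec:hirz}. The almost toric fibrations are built in \S\ref{sec:atf}, and the counterexample in \S\ref{sec:counter}.

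\subsection{Context and motivation}

\subsubsection{Unicuspidal curves and their index}

Throughout, $(M,\omega)$ is a closed connected symplectic four-manifold.

\begin{definition}
A \hl{rational unicuspidal symplectic curve} is the image of an injective $J$-holomorphic map $f:\CP^1\to M$, with $J$ an $\omega$-tame almost complex structure, such that $f$ is an immersion except at one point and $J$ is integrable near the image of that point (the \hl{cusp}). A \hl{symplectic isotopy} is a smooth family of such pairs $(J_t,f_t)$ in which the topological type of the cusp is constant.
\end{definition}

This includes the curves of \cite{MS25}, as well as algebraic curves in a K\"ahler surface. A cusp with \hl{one Puiseux pair} is a $(p,q)$ cusp, i.e.\ it has the topological type of $\{x^p=y^q\}$ with $\gcd(p,q)=1$. As in \cite{MS25}, we also regard a marked point on a smooth curve as a $(p,1)$ cusp, for a chosen $p\geq1$. Its resolution is the blowup of the first $p$ infinitely near points of the curve.

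If $\wt C$ is the proper transform of $C$ in the minimal normal crossing resolution of the cusp, the \hl{index} of $C$ is
\[
\ind(C):=2c_1(\wt C)-2=2\wt C^2+2.
\]
For a $(p,q)$ cusp this equals $2c_1(C)-2p-2q$. The outer corner curves of \cite{MS25} have index zero, and its unicuspidal inner corner curves have index two.

\subsubsection{Earlier work}

Golla and Starkston \cite{GS22} proved that rational unicuspidal symplectic curves in $\CP^2$ with one Puiseux pair are isotopic to algebraic curves, whatever their index. For nodal plane curves the isotopy problem was recently solved in \cite{LLS26}. In other surfaces, the results closest to ours concern the \emph{combinatorial type} $(p,q;[C])$ of an index zero curve. By \cite[Thm.~F]{MS25}, every symplectic type in the first Hirzebruch surface $F_1$ is algebraic. By \cite[Thm.~A]{MS26}, the same holds in every surface which has a nodal anticanonical curve and no $(-2)$-curves. Curves with further singularities are constructed in \cite{MS24}.

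The constructions in \cite{MS25,MS24,MS26} rest on an anticanonical cycle which meets the curve only at its cusp. No such cycle exists for a curve which meets the negative section of a Hirzebruch surface $F_n$ with $n\geq3$, because that section lies in every anticanonical divisor. A cusp with several Puiseux pairs also cannot be resolved by blowing up nodes of a cycle. These are the cases which need new arguments.

\subsection{Main results}

\subsubsection{Isotopy to algebraic curves}

\begin{thmlet}\label{thm:main}
Let $X$ be a smooth complex projective surface with a K\"ahler form, and let $C\subset X$ be a rational unicuspidal symplectic curve of nonnegative index. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $X$ is a Hirzebruch surface, and the cusp has one Puiseux pair;
\item $X$ has an irreducible nodal anticanonical curve, and the cusp has one Puiseux pair;
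\item $X$ is $\CP^1\times\CP^1$ or the blowup of $\CP^2$ at any number of very general points, and the cusp is arbitrary.
\end{enumerate}
Then $C$ is symplectically isotopic to an algebraic curve if and only if
\begin{equation}\label{eq:crit}
[C]\cdot Z\geq0\quad\text{for every smooth rational curve $Z\subset X$ with $Z^2\leq-2$.}
\end{equation}
\end{thmlet}

Condition \eqref{eq:crit} is necessary because $[C]^2\geq0$. It is vacuous for del Pezzo surfaces, and also in case (c) by \cite{dF05}. Case (c) includes all rigid del Pezzo surfaces, and case (b) includes all del Pezzo surfaces except certain special ones of degree one \cite[\S1.3]{MS26}.

In $F_{2j+1}$, write $\ell,e$ for the standard basis of $H_2(\CP^2\#\overline{\CP}^2)$ in which the negative section has class $(j+1)e-j\ell$. A class contains an index zero $(p,q)$-unicuspidal rational symplectic curve exactly when it is $(p,q)$-perfect exceptional, independently of the symplectic form \cite[\S6.5]{MS25}. Case (a) therefore gives:

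\begin{corlet}\label{cor:odd}
Let $d\ell-me$ be a $(p,q)$-perfect exceptional class. It contains an index zero $(p,q)$-unicuspidal rational algebraic curve in $F_{2j+1}$ if and only if $m/d\geq j/(j+1)$.
\end{corlet}

The last remark of \cite[\S6.5]{MS25} conjectures that such curves exist for all perfect classes with $m/d>1/3$ and $p/q>2j+4$. These classes satisfy $m/d>j/(j+1)$, by the estimate \cite[Lem.~B.5]{MMW24} quoted in that remark. So all the conjectured curves exist.

The algebraic curve in Theorem~\ref{thm:main} is unique up to symplectic isotopy, by the following general fact.

\begin{thmlet}\label{thm:unique}
Two rational unicuspidal symplectic curves of nonnegative index in $(M,\omega)$ with the same homology class and the same cusp type are symplectically isotopic.
\end{thmlet}

\subsubsection{Almost toric fibrations}

\begin{thmlet}\label{thm:atf}
Let $X$ be a K\"ahler surface with an irreducible nodal anticanonical curve and no $(-2)$-curves. Suppose that $X$ contains an index zero $(p,q)$-unicuspidal rational symplectic curve. Then there is an almost toric fibration $\mathbb A\to Q$, with $\mathbb A$ diffeomorphic to $X$, over a convex polygon $Q$ having consecutive edges in the directions
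\[
(-q^2,pq-1),\qquad(0,-1),\qquad(1,0).
\]
\end{thmlet}

For rigid del Pezzo surfaces the converse is \cite[Thm.~D]{MS25}, so this proves \cite[Conj.~G]{MS25}. For $\CP^2$ and $F_1$ such polygons were known from explicit mutation sequences; see \cite[\S6.5]{MS25} and \cite{Mag26}.

\subsubsection{Limits of the criterion}

One would like Theorem~\ref{thm:main} to hold for every complex structure. It does not.

\begin{thmlet}\label{thm:counter}
There is a smooth projective surface $X$, diffeomorphic to $\CP^2\#6\overline{\CP}^2$, and a nef class $A\in H_2(X)$ with the following properties. For every K\"ahler form, $A$ contains an index zero $(5,3)$-unicuspidal rational symplectic curve. But $A$ contains no $(5,3)$-unicuspidal rational algebraic curve.
\end{thmlet}

\begin{rmk}
Some bound on the index is also needed. A cuspidal anticanonical curve in a del Pezzo surface of degree one has index $-8$. It remains symplectic under a small deformation of the K\"ahler structure, whereas a general such surface has no cuspidal anticanonical curve. We do not determine the optimal bound. We also leave open curves with additional nodes, cusps with several Puiseux pairs in cases (a) and (b), and the special del Pezzo surfaces of degree one.
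\end{rmk}

\section{Moving the cusp}\label{sec:move}

This section contains all the pseudoholomorphic curve theory that we need. The method is the standard one for exceptional spheres relative to a divisor (cf.\ \cite{MO15,MS23}).

\subsection{Clusters}

A \hl{cluster} in an almost complex four-manifold is a sequence $x_1,\dots,x_L$, where the almost complex structure is integrable near $x_1$, and $x_{i+1}$ lies on the exceptional curve $D_i$ of the blowup at $x_i$. We write $Y_i$ for the result of the first $i$ blowups, and put $Y=Y_L$ and $D=D_1+\dots+D_L$. Curves and their proper transforms are usually denoted by the same letter.

A point $x_i$ is a \hl{satellite} if it lies on two of the curves $D_j$ with $j<i$, and is \hl{free} otherwise. The \hl{type} of the cluster records which $D_j$ contain which $x_i$. The clusters of a given type in a complex surface form a smooth irreducible variety, and so do those with fixed $x_1$.

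The topological type of a cusp is equivalent to the type of the cluster which resolves it \cite{Wal04}. For a $(p,q)$ cusp, this cluster is obtained by blowing up nodes of the total transform of two transverse branches. Its multiplicities satisfy $\sum m_i=p+q-1$ and $\sum m_i^2=pq$. If $p>q\geq2$ and $k=\lfloor p/q\rfloor$, then the free points are $x_1,\dots,x_{k+1}$, and $D$ is a chain with ends $D_1$ and $D_{k+1}$.

Let $C$ have nonnegative index. Its \hl{extended cluster} consists of the resolution cluster followed by the next $\frac12\ind(C)$ infinitely near points of $C$, all of which are free. The class $\wt A$ of the proper transform of $C$ then satisfies
\begin{equation}\label{eq:class}
\wt A^2=-1,\qquad c_1(\wt A)=1,\qquad \wt A\cdot D_L=1,\qquad \wt A\cdot D_i=0\quad(i<L).
\end{equation}
Since $\wt A$ is $[C]$ minus a fixed combination of exceptional classes, it makes sense for every cluster of the same type.

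\subsection{Continuation}

\begin{prop}\label{prop:move}
Let $C\subset M$ be as above. Let $J_1$ be $\omega$-tame, and let $Y$ be the blowup of $(M,J_1)$ along any cluster having the type of the extended cluster of $C$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\wt A$ is represented by a stable holomorphic map to $Y$;
\item $\wt A\cdot E\geq0$ for each embedded holomorphic sphere $E\subset Y$ with $E^2=-1$ and $[E]\neq\wt A$;
\item if $\wt A$ is represented by an embedded holomorphic sphere, then its image in $M$ is symplectically isotopic to $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be $J_0$-holomorphic, and choose holomorphic charts centered at the first points of the two clusters. The linear isomorphisms $\C^2\to T_xM$ which carry $i$ to a tame structure form a connected set. So the two charts are joined by a path of charts, each carrying $i$ to a tame structure on a small ball. Extend these to a path $J_t$ of tame structures on $M$, and use the charts to join the two clusters through clusters of the same type. This gives a smooth family of almost complex blowups $Y^t$. Each is tamed by a symplectic form, so Gromov compactness applies.

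Perturb $J_t$ generically for $0<t<1$, outside a smaller coordinate ball. A nonconstant holomorphic sphere not contained in $D$ cannot project into that ball. Hence the simple spheres not contained in $D$ form parametrized moduli spaces of the expected dimension $2c_1-1$. In particular they have $c_1\geq1$ for $0<t<1$.

Embedded spheres of square $-1$ are automatically regular \cite{HLS97} and are unique in their class. So the proper transform of $C$ continues to a smooth family of embedded spheres $\wt C_t$ on a maximal interval $[0,t_*)$ or on $[0,1]$. Suppose that $t_*<1$. Since $\wt A^2<0$, a Gromov limit at $t_*$ has a component whose underlying simple sphere $U$ satisfies $\wt A\cdot U<0$. Positivity of intersections gives $U^2<0$, and \eqref{eq:class} gives $U\not\subset D$. Thus $c_1(U)\geq1$, and by adjunction $U$ is embedded with $U^2=-1$. It therefore persists for $t$ near $t_*$, where it must equal $\wt C_t$ since $\wt A\cdot U<0$. This contradicts maximality.

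So $\wt C_t$ exists for all $t<1$, and (i) follows by compactness. An embedded sphere of square $-1$ in $Y^1=Y$ persists for $t$ near $1$. This proves (ii), and shows in case (iii) that the family extends smoothly to $t=1$. By \eqref{eq:class}, each $\wt C_t$ meets $D$ once, transversely, at a point of $D_L$. Its image in $M$ thus has the same cusp type as $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Apply (iii) with the almost complex structure and the extended cluster of the second curve.
\end{proof}

\section{Obstructing curves}\label{sec:obs}

From now on $X$ is a rational surface, which is automatic in all cases of Theorem~\ref{thm:main}. We first identify what can prevent $\wt A$ from being the class of an exceptional curve. We then prove cases (b) and (c).

\subsection{The first wall}

\begin{definition}
An \hl{obstructing curve} in $Y$ is a smooth rational curve $W\not\subset D$ such that $W^2\leq-2$, $W\cdot D=1$, and no positive multiple of $K_Y+D+W$ is effective.
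\end{definition}

\begin{prop}\label{prop:wall}
Let $C\subset X$ have nonnegative index and satisfy \eqref{eq:crit}. For any cluster in $X$ having the type of the extended cluster of $C$, either $\wt A$ is the class of an exceptional curve, or there is an obstructing curve $W$ with $\wt A\cdot W<0$.
\end{prop}

\begin{proof}
Since $X$ is rational, it has a nef class which is negative on $K_X$. Its pullback is negative on $K_Y+D$, so there is an ample class $\Lambda$ on $Y$ with $(K_Y+D)\cdot\Lambda<0$. By Proposition~\ref{prop:move}(i), $\wt A$ is effective. So only finitely many curves pair negatively with $\wt A$, each has negative square, and there is at least one.

Let $s>0$ be maximal such that $\Lambda+s\wt A$ is nef. There is an irreducible curve $W$ with $(\Lambda+s\wt A)\cdot W=0$ and $\wt A\cdot W<0$. By \eqref{eq:class} we have $W\not\subset D$ and $(K_Y+D)\cdot\wt A=0$. Therefore
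\[
(K_Y+D+W)\cdot(\Lambda+s\wt A)=(K_Y+D)\cdot\Lambda<0,
\]
and no positive multiple of $K_Y+D+W$ is effective.

Riemann--Roch gives $h^0(K_Y+B)\geq p_a(B)$ for every nonzero effective divisor $B$. Taking $B=W$ shows that $W$ is smooth and rational. Taking $B=D+W$ shows that $W\cdot D\leq1$. If $W^2=-1$, then $[W]=\wt A$ by Proposition~\ref{prop:move}(ii). Otherwise $W^2\leq-2$. In that case $W$ meets $D$, since a curve disjoint from $D$ would violate \eqref{eq:crit}.
\end{proof}

By Proposition~\ref{prop:move}(iii), it remains to find one cluster for which the second alternative fails. We use the following theorem of Miyanishi--Sugie, Fujita and Russell.

\begin{thm}[{\cite{Rus81}, \cite[Ch.~2]{Miy01}}]\label{thm:cyl}
Let $B$ be a connected simple normal crossing divisor in a smooth projective rational surface $Y$. If no positive multiple of $K_Y+B$ is effective, then $Y\smallsetminus B$ contains a Zariski open subset isomorphic to $U\times\C$ for some curve $U$.
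\end{thm}

For an obstructing curve $W$, apply this to $B=D+W$. Let $Y'\to Y$ minimally resolve the indeterminacy of the projection to $U$, and let $B'$ be the reduced total transform of $B$. We obtain a \hl{ruling} (i.e.\ a $\CP^1$-fibration) of $Y'$. Exactly one curve $H$ outside $U\times\C$ is horizontal, and it is a section. Every exceptional $(-1)$-curve of $Y'\to Y$ is horizontal, by minimality. So if $Y'\neq Y$, then $Y'$ is the blowup of a single cluster, whose last exceptional curve is $H$.

\subsection{Choosing the cluster}

\begin{lemma}\label{lem:free}
Suppose that $x_i$ is free and lies on no negative curve of $Y_{i-1}$ other than $D_{i-1}$. Then there is no smooth rational curve $W\not\subset D$ with $W^2\leq-2$ and $W\cdot D=W\cdot D_i=1$.
\end{lemma}

\begin{proof}
The image of $W$ in $Y_{i-1}$ would pass through $x_i$ and have square $W^2+1<0$.
\end{proof}

A surface has only countably many negative curves, so a very general free point satisfies this hypothesis. Moreover, since Hilbert schemes have countably many components, at a very general parameter of a family of surfaces every negative curve extends to all nearby members.

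\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
As in \cite{MS25,MS26}, we place the cusp at the node of the anticanonical curve $\calN$. Let the resolution cluster have length $L_0$. Choose $x_1,\dots,x_{L_0}$ at nodes of the successive total transforms of $\calN$, and choose the remaining points very generally. On $Y_{L_0}$ the cycle $\calN+D_1+\dots+D_{L_0}$ is anticanonical, which gives $\wt A\cdot\calN=\frac12\ind(C)\geq0$.

Let $W$ be an obstructing curve with $\wt A\cdot W<0$. Then $W\neq\calN$. By Lemma~\ref{lem:free}, $W$ meets some $D_i$ with $i\leq L_0$, so it descends isomorphically to $Y_{L_0}$. Intersecting with the cycle gives $W^2+2=-K\cdot W\geq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Consider the smooth family of pairs $(Y,D)$ obtained by varying the cluster together with the points which define $X$. We may assume that $(Y,D)$ is a very general member. The Kodaira--Spencer map of this family onto $H^1(T_Y(-\log D))$ is surjective. Indeed, $H^1(T)=0$ for $\CP^2$ and $\CP^1\times\CP^1$, and at each blowup the only new first order deformations come from moving the center within its stratum of the boundary.

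Let $W$ be an obstructing curve. It extends over the family, so the map $H^1(T_Y(-\log D))\to H^1(N_W)$ vanishes. We have $H^1(N_W)\neq0$ since $W^2\leq-2$. The sequence
\[
0\to T_Y(-\log B)\to T_Y(-\log D)\to N_W\to0
\]
then shows that $H^2(T_Y(-\log B))\neq0$ (cf.\ \cite{FZ94} for this deformation theory). By Serre duality, $\Omega^1_Y(\log B)\otimes K_Y$ has a nonzero section. It pulls back to a nonzero section of $\Omega^1_{Y'}(\log B')\otimes K_{Y'}$.

A general fiber of the ruling of $Y'$ meets $B'$ at most once. On such a fiber, the last bundle is an extension of a line bundle of degree at most $-3$ by $\mathcal O(-2)$. So it has no sections, a contradiction.
\end{proof}

\section{Hirzebruch surfaces}\label{sec:hirz}

The surfaces $F_0$ and $F_1$ are covered by case (b). So let $X=F_n$ with $n\geq2$, with negative section $Z$. Note that $X$ has no exceptional curves. The proof of (c) does not apply, because we may no longer deform $X$.

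Choose a very general cluster, and suppose that an obstructing curve $W$ meets $D_i$. By Lemma~\ref{lem:free}, $x_i$ is a satellite. Discarding the later points changes neither $W^2$ nor $Y\smallsetminus(D\cup W)$. Thus Theorem~\ref{thm:main}(a) follows from:

\begin{prop}\label{prop:hirz}
Let $Y$ be the blowup of $F_n$ along a very general cluster which resolves a $(p,q)$ cusp, with $p>q\geq2$. Then no obstructing curve meets $D_L$.
\end{prop}

For the rest of this section we assume that such a curve $W$ exists, and put $k=\lfloor p/q\rfloor$. In \S\ref{subsec:rulings} we find a ruling with $W$ as a section. In \S\ref{subsec:plane} we pass to a plane model, in which the cluster is encoded by a polynomial. In \S\ref{subsec:residue} we show that $W$ forces a certain residue to be independent of that polynomial, and then that it is not.

\subsection{A ruling with $W$ as a section}\label{subsec:rulings}

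We use some standard facts about rulings \cite{Miy01}.
\begin{enumerate}[label=(R\arabic*)]
\item The Picard number is $2+\sum_\Phi(n_\Phi-1)$, where $n_\Phi$ is the number of components of the fiber $\Phi$.
\item A singular fiber is a tree of smooth rational curves containing a $(-1)$-curve. Such a curve meets at most two other components, and its multiplicity is the sum of theirs.
\item A fiber with only one $(-1)$-curve has exactly two components of multiplicity one, and the $(-1)$-curve is not among them. The fiber is the blowup of a smooth fiber along a cluster, and either of these two components can serve as the proper transform.
\item Let $W,S$ be disjoint sections of a ruling with one singular fiber. Suppose that they meet the same component of it, or that it has two components, or that it has only one $(-1)$-curve. Then $W^2+S^2\geq-1$.
\end{enumerate}
For (R4), contract the fiber so that at most one contraction touches $W$ or $S$, and recall that the squares of disjoint sections of a Hirzebruch surface sum to zero.

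\begin{lemma}\label{lem:E}
There is an exceptional curve $E\subset Y$, disjoint from $W$ and meeting $D$ once, and a connected component $\Delta_1$ of $D-D_L$, such that $\Delta_1+E$ contracts to a smooth point. This contraction raises $D_L^2$ by some $b\geq1$.
\end{lemma}

\begin{proof}
In $B=D+W$, the curve $D_L$ has square $-1$ and three neighbors. All other components have square at most $-2$. The Picard number of $Y$ exceeds the number of components of $B$ by one. Consider the ruling of $Y'$ given by Theorem~\ref{thm:cyl}.

Suppose that $Y'\to Y$ does not blow up a point of $D_L$. By (R2), $D_L$ is not vertical: it would meet three other components of its fiber, or have multiplicity one and meet two. So $D_L=H$ and $Y'=Y$. The three branches of $B$ at $D_L$ then lie in three different fibers. The fiber through $W$ contains a $(-1)$-curve, which is disjoint from $D$. This is impossible in $F_n$.

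So a point of $D_L$ is blown up, and every component of $B'-H$ is vertical with square at most $-2$. Every fiber thus has a component outside $B'$, and (R1) shows that it has exactly one. Let $\Phi$ be the fiber containing $D_L$, and let $E$ be this component. It is the only $(-1)$-curve of $\Phi$. As $B'$ is connected and $H$ is a section, $\Phi-E$ is connected and $E$ meets $B'$ just once.

By (R3), the components of $\Phi$ are $G_0,G_1,\dots,G_r=E$, where $G_0$ meets $H$ and $G_1,\dots,G_r$ are the exceptional curves of a cluster. Since $G_0$ has only one neighbor in $\Phi$, while $D_L$ has at least three in $B'$, we have $D_L=G_j$ with $0<j<r$. For $G_j$ to have three neighbors, the next point of the cluster must lie on no component other than $G_j$. Hence $\Sigma=G_{j+1}+\dots+G_r$ is a branch of $\Phi$ at $D_L$, and $\Sigma\neq E$. Contracting $\Sigma$ raises the square of $D_L$ to $-1$, so by some $b\geq1$.

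Now $\Sigma-E$ is a branch of $B'$ at $D_L$ which does not contain $H$. It is therefore disjoint from the exceptional locus of $Y'\to Y$, which is connected and contains $H$. So $\Sigma$ descends to $Y$, where $\Sigma-E$ is a branch of $B$ at $D_L$. This branch is not $W$, for then $E$ would be an exceptional curve of $F_n$.
\end{proof}

Let $\Delta_2$ be the other component of $D-D_L$. Blow up the node of $D$ on $D_L$ on the side of $\Delta_2$, and repeat this for a total of $b-1$ blowups. Call the result $\wh Y$, and write the resulting chain as
\[
\wh D=\Delta_1+D_L+S+T,\qquad T=T_1+\dots+T_t,
\]
with $S$ adjacent to $D_L$ and $T_1$. We have $S^2\leq-1$ and $T_i^2\leq-2$. After contracting $\Delta_1+E$, the curve $D_L$ has square zero. So $D_L\cup\Delta_1\cup E$ supports a fiber of a ruling of $\wh Y$, with disjoint sections $W$ and $S$.

\begin{lemma}\label{lem:GR}
This ruling has exactly one other singular fiber, supported on $T\cup G\cup R$. Here $G,R$ are disjoint exceptional curves, each meeting $\wh D$ once. The curve $R$ has multiplicity one and meets $T_t$ and $W$, while $G\cdot W=0$.
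\end{lemma}

\begin{proof}
Contract $\Delta_1+E$. The Picard number becomes $t+3$, so $\sum(n_\Phi-1)=t+1$. Since $W^2+S^2\leq-3$, (R4) rules out $t=0$. Let $\Phi$ be the fiber containing $T$, and let $R\not\subset T$ be the component which meets $W$. It has multiplicity one, so it is not the only $(-1)$-curve of $\Phi$. Hence $\Phi$ has a further component $G$. By (R1) it has no others, and all other fibers are smooth.

By (R4), both $G$ and $R$ are $(-1)$-curves. They are disjoint, since otherwise they would form the whole fiber. So $R$ meets a single $T_j$, which has multiplicity one. Contract $R$. Then $W$ meets $T_j$, and $W^2+S^2\leq-2$. By (R4), $j\neq1$ and $T_j$ has become a $(-1)$-curve. By (R2) its only neighbor is $T_{j-1}$, so $j=t$.
\end{proof}

\begin{lemma}\label{lem:k}
We have $T_t=D_{k+1}$, $k\geq n+4$, and $k\equiv n\pmod 2$.
\end{lemma}

\begin{proof}
An irreducible curve in $F_n$ of degree $h$ on the fibers has
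\begin{equation}\label{eq:genus}
2p_a=(h-1)(c_1-2h-2).
\end{equation}
The curve $T_t$ is an end of $D$, so it is $D_1$ or $D_{k+1}$.

If $T_t=D_1$, then $R$ is the fiber of $F_n$ through $x_1$. Since $W\cdot R=1$, the image of $W$ in $F_n$ has $h=q+1$. By \eqref{eq:genus}, $q$ divides $(p-1)(q-1)$, so $p=kq+1$. In $Y_k$, the curve $W$ is then smooth, has square at most $q-2$, and has contact order $q$ with $D_k$ at $x_{k+1}$. We now differentiate, as in \cite{Xu94}. Moving $x_{k+1}$ along $D_k$ gives a section of the normal bundle of $W$ which vanishes to order exactly $q-1$ at $x_{k+1}$. So the square is at least $q-1$, a contradiction.

Thus $T_t=D_{k+1}$, and the image of $R$ in $F_n$ is a smooth rational curve of square $k$. By \eqref{eq:genus} it is a section, so $k\geq n$ and $k\equiv n\pmod2$. Let $\Gamma$ be the fiber of $F_n$ through $x_1$. If $k=n+2$, then $Z+\Gamma+D+R$ is anticanonical on $Y$. If $k=n$, it becomes so after adding a general fiber. Either way $-K_Y\cdot W\geq1$, contradicting $W^2\leq-2$.
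\end{proof}

\subsection{A plane model}\label{subsec:plane}

Put
\[
d:=k-1,\qquad N:=d-3\geq n\geq2.
\]
On $Y_k$ the curve $R$ has square zero, so it defines a ruling, with section $D_k$. The chain $\Gamma+D_1+\dots+D_d$ lies in a fiber. By (R1), this is the only singular fiber, and it has one more component $\Gamma'$. If $\Gamma'$ met $\Gamma$, it would be $Z$ and have square $-d-1\neq-n$. If it met $D_j$ with $j<d$, it would have square at most $-2$, contrary to Lemma~\ref{lem:free}. So $\Gamma'$ is an exceptional curve meeting $D_d$.

Contract $\Gamma,D_1,\dots,D_{d-1}$, as well as $\Gamma'$ and $D_k$. This gives $\CP^2$, in which $R$ and $D_d$ are lines meeting at $x_k$. There are affine coordinates $(u,v)$, unique up to scaling $u$, such that:
\begin{itemize}
\item $R$ is the line at infinity and $D_d=\{u=0\}$;
\item $\Gamma'$ lies over the point $(0,1)$;
\item $D_{d-1},\dots,D_1,\Gamma$ lie over the first $d$ infinitely near points $z_1,\dots,z_d$ at the origin of a curve
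\[
v=P(u)=c_2u^2+\dots+c_{d-1}u^{d-1}.
\]
\end{itemize}
The polynomial $P$ is defined in this way for every cluster for which the exceptional curves $\Gamma,\Gamma',R$ exist. Conversely, every such $P$ arises from a cluster in some Hirzebruch surface.

\begin{lemma}\label{lem:conic}
For $\tau\in\C$, let $P_\tau=\sum_jc_j(\tau)u^j$ be the $(d-1)$-jet at the origin of the conic $v=u^2+\tau uv+v^2$.
\begin{enumerate}[label=(\roman*)]
\item Each $P_\tau$ is a limit of polynomials which come from clusters in $F_n$.
\item The polynomial $c_{d-1}(\tau)$ is nonconstant and has no root in common with $c_{d-2}(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conic is smooth, passes through $z_1,\dots,z_d$ and $(0,1)$, and avoids $x_k$. Its proper transform is disjoint from $D$ and has square $3-d$. So $P_\tau$ comes from a cluster in $F_N$. As $N\geq n$ and $N\equiv n\pmod2$, this surface has arbitrarily small deformations isomorphic to $F_n$. The cluster and the exceptional curves deform along with it. This proves (i).

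The $M_j:=c_{j+2}(\tau)$ are the Motzkin polynomials. They are monic of degree $j$, have nonnegative coefficients, have the parity of $j$, and satisfy the classical recurrence
\[
(j+2)M_j=(2j+1)\tau M_{j-1}-(j-1)(\tau^2-4)M_{j-2}.
\]
They do not vanish at $\tau=\pm2$. So a common root of two consecutive ones would be a root of $M_0=1$.
\end{proof}

In particular $c_{d-1}\neq0$ for a very general cluster. We scale $u$ so that $c_{d-1}=-1$, and then call $P$ \hl{normalized}. Put
\[
V:=v-P(u),\qquad v':=V-u^{d-1},\qquad w:=1/u,\qquad\mu:=v'/u^{d-2},
\]
and $\zeta:=V/u^{d-1}=1+w\mu$. In the coordinates $(u,V)$, the points $z_1,\dots,z_d$ and $(0,1)$ do not depend on $P$. Also $v'=v+O(u^{d-2})$.

The components of $\wh D$ over $x_k$ correspond to monomial valuations in $(u,v)$. If $u$ and $v$ have poles of coprime orders $r$ and $s$ along such a component, we call $s/r$ its \hl{slope}. The slope decreases along the chain, from $\infty$ at $D_k$ to $2$ at $D_{k+1}$.

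\begin{lemma}\label{lem:cong}
Let $G\neq\Gamma,\Gamma'$ be any exceptional curve in $\wh Y$ which is disjoint from $R$ and meets $\wh D$ once. Put $a=G\cdot\Gamma$ and $m=G\cdot\Gamma'$. Then the component of $\wh D$ meeting $G$ has finite slope greater than $d-2$. Moreover, $G$ has an affine equation $g$ such that $\wh g:=g/u^{(d-1)a}$ lies in $\C[w,\mu]$ and
\[
\wh g\equiv\zeta^a\,(1-w\mu^d\zeta^{1-d})^m\pmod{w^N}.
\]
\end{lemma}

\begin{proof}
If $G$ met $D_j$ with $j\leq k$, it would be a negative curve in a fiber of the ruling of $Y_k$, hence $\Gamma$ or $\Gamma'$. So $G$ meets a component of finite slope $s/r\geq2$. In the plane, $G$ has degree $s$ and a single branch at infinity, of type $(s,s-r)$. It has multiplicity $a$ at each $z_i$ and $m$ at $(0,1)$. The equations $G\cdot D_d=0$, $c_1(G)=1$ and $G^2=-1$ become
\[
r=a+m,\qquad s=(d-1)a,\qquad a^2-(d-1)am+m^2=1.
\]
If $m>a$, then $m(m-(d-2)a)=1+a(m-a)>0$, which contradicts $s\geq2r$. So $a\geq m$. The same identity with $a$ and $m$ exchanged gives
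\[
x:=a-(d-2)m>0.
\]
Thus $s/r=d-2+x/r>d-2$.

\emph{The expansion at infinity.} It follows that $v'$ also has a pole of order $s$ on $G$. The Newton polygon of $g$ in $(u,v')$ therefore lies in the triangle with vertices $(0,0)$, $(s,0)$, $(0,r)$, and contains $(s,0)$. After scaling $g$, we get $\wh g\equiv1\pmod w$, and each monomial $w^i\mu^j$ of $\wh g$ satisfies
\begin{equation}\label{eq:newton}
xj\leq ri.
\end{equation}

\emph{The expansion at the origin.} Write $\wh g=\sum_\kappa u^\kappa g_\kappa(\zeta)$. Each monomial $u^iV^j$ of $g$ satisfies $i\geq0$ and $i+dj\geq da$. Hence $\kappa\geq0$, and $g_\kappa$ involves only powers $\zeta^j$ with $a-\kappa\leq j\leq a+\kappa/(d-1)$.

Multiplying $u$ by a $(d-1)$st root of unity, with $V$ fixed, preserves $v'$, the points $z_i$, and $(0,1)$. It takes $G$ to a curve in the same class, hence to $G$. So only $\kappa=l(d-1)$ occurs, with $l\in\Z_{\geq0}$. For such $\kappa$, the function $g_\kappa$ is $\zeta^{a-\kappa}$ times a polynomial of degree at most $ld$.

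\emph{Comparison.} Suppose that $g_\kappa\neq0$ vanishes to order $\kappa+i$ at $\zeta=1$. Then $i\leq l$ by the degree bound. The lowest term of $u^\kappa g_\kappa$ in $w$ is a multiple of $w^i\mu^{i+\kappa}$, and it cannot cancel against terms with other $\kappa$. Since $r-x=(d-1)m$, inequality \eqref{eq:newton} gives $xl\leq mi$.

We claim that $l\leq i$ whenever $i<N$. This is clear if $m=0$. Otherwise
\[
0\leq m-x=\frac{m^2-1}{a}<\frac{m}{d-2}.
\]
Hence $(m-x)(d-3)<x$, so $mi<x(i+1)$ for $i<N$, proving the claim.

Thus the terms with $l\geq N$ vanish modulo $w^N$. For $l<N$, either $g_\kappa=0$ or $i=l$. In both cases $g_\kappa=\beta_l\zeta^{a-\kappa}(\zeta-1)^{ld}$ for a constant $\beta_l$, that is,
\[
u^\kappa g_\kappa=\beta_l\,\zeta^a(w\mu^d\zeta^{1-d})^l.
\]
Here $\beta_0=1$, and $\beta_l$ is the coefficient of $V^{a+l}$ in $g|_{u=0}$. Since $G$ is disjoint from $D_d$ in $\wh Y$, we have $g|_{u=0}=V^a(1-V)^m$. The congruence follows.
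\end{proof}

\subsection{The residue}\label{subsec:residue}

We return to the curves $E$ and $G$ of \S\ref{subsec:rulings}. Both are disjoint from $R$. The curve $G$ meets $\wh D$ between $D_L$ and $D_{k+1}$, so Lemma~\ref{lem:cong} applies to it. In particular,
\begin{equation}\label{eq:slope}
\text{the slope of $D_L$ is greater than $d-2$.}
\end{equation}
We have $E\neq\Gamma$. Indeed $D_k^2\leq-3$ in $Y$, so contracting $\Gamma,D_1,\dots,D_d$ leaves no $(-1)$-curve in $\Delta_1$. Hence either $E=\Gamma'$ or Lemma~\ref{lem:cong} applies to $E$ as well.

\begin{lemma}\label{lem:form}
There is a rational two-form $\Omega$ on $\wh Y$ which is regular near $W$ and has the form $\Omega=w^{-N}\Theta\,dw\wedge d\mu$, with $\Theta\in\C[\mu][[w]]$ and
\[
\Theta\equiv\zeta^{-N}(1-w\mu^d\zeta^{1-d})^M\pmod{w^N}
\]
for some integer $M\leq0$.
\end{lemma}

\begin{proof}
Remove $S$ and the two singular fibers from the ruling of \S\ref{subsec:rulings}. What remains is $\C^*\times\C$, with coordinates $(\lambda,y)$. Put $\Omega=\lambda^jd\lambda\wedge dy$. Since $R$ has multiplicity one, we can choose $j$ so that $\ord_R\Omega=0$. The divisor of $\Omega$ is then supported on $\wh D\cup E\cup G$, which meets $W$ only at one point of $D_L$. By adjunction, $\ord_{D_L}\Omega=-2-W^2\geq0$. So $\Omega$ is regular near $W$.

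Up to a constant, $\Omega=u^\gamma g_E^\alpha g_G^\beta\,du\wedge dV$, where $g_E$ is omitted (and $\alpha=0$) if $E=\Gamma'$. With the multiplicities of Lemma~\ref{lem:cong}, put
\[
a_*=\alpha a_E+\beta a_G,\qquad M=\alpha m_E+\beta m_G.
\]
Along $\Gamma$, the functions $u,V,g_E,g_G$ vanish to orders $1,d,da_E,da_G$, and $du\wedge dV$ vanishes to order $d$. So $\ord_\Gamma\Omega=0$ gives $\gamma=-d(a_*+1)$. It follows that, up to sign,
\[
\Omega=w^{a_*}\,\wh g_E^{\,\alpha}\,\wh g_G^{\,\beta}\,dw\wedge d\mu.
\]
Near $R$ we have coordinates $(w,v/u)$, in which
\begin{equation}\label{eq:mu}
\mu=\mu_P(w)+w^N\frac vu,\qquad\mu_P(w):=-(c_{d-2}+c_{d-3}w+\dots+c_2w^{N-1}).
\end{equation}
Hence $\ord_R\Omega=0$ gives $a_*=-N$, and the congruence follows from Lemma~\ref{lem:cong}.

If $E=\Gamma'$, then $m_G=G\cdot E=0$, so $M=0$. Otherwise $\ord_{\Gamma'}\Omega=\gamma+M+1=0$, so $M=-d(N-1)-1<0$.
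\end{proof}

For any normalized polynomial $P$, define
\[
\Pi(P):=\res_{w=0}\ w^{-N}\Big(\int_0^{\mu_P(w)}\Theta(w,\mu)\,d\mu\Big)\,dw.
\]
By Lemma~\ref{lem:form}, $\Pi$ is a polynomial in $c_2,\dots,c_{d-2}$ which depends only on $d$ and $M$.

\begin{proof}[Proof of Proposition~\ref{prop:hirz}]
\emph{Step 1: $\Pi$ is locally constant.} Move the cluster in a one-parameter family, with normalized polynomials $P^\epsilon$. As the cluster is very general, $W$ moves in a family $W_\epsilon\subset\wh Y_\epsilon$.

Let $Y^\circ$ be the union of the blown up affine plane and the curve $D_L$ minus its two nodes. We identify the open sets $Y^\circ\subset\wh Y_\epsilon$ with one another using the coordinates $(u,v')$. This is possible over the affine plane, since the blown up points do not depend on $\epsilon$ in these coordinates. It is possible along $D_L$ by \eqref{eq:slope}, since $(v'-v)/v$ vanishes there.

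The curve $W_\epsilon$ lies in $Y^\circ$, except for its point on $R$. So the derivative of the family at $\epsilon=0$ is a holomorphic normal vector field $\xi$ along $W\smallsetminus R$, and $\eta:=\iota_\xi\Omega|_W$ is a holomorphic one-form there. By \eqref{eq:mu}, near the remaining point $W_\epsilon$ is a graph $\mu=\mu_{P^\epsilon}(w)+O(w^N)$. Hence $\eta$ is meromorphic, with residue
\[
\pm\tfrac{d}{d\epsilon}\big|_{\epsilon=0}\Pi(P^\epsilon).
\]
A one-form on $\CP^1$ with a single pole has zero residue, so this derivative vanishes.

The space of clusters is irreducible, and each cluster has finitely many normalizations. Thus $\Pi$ takes only finitely many values on the normalized polynomials which come from $F_n$. By Lemma~\ref{lem:conic}(i), it takes only finitely many values on the normalizations of the $P_\tau$.

\emph{Step 2: $\Pi$ is unbounded on these.} Put $\delta=d$ if $M<0$, and $\delta=1$ if $M=0$. Modulo $w^N$, every monomial $w^i\mu^j$ of $\Theta$ has $j\leq\delta i$. The coefficient of $w^{N-1}\mu^{\delta(N-1)}$ is $\pm\binom{M}{N-1}$ if $M<0$, and $\binom{-N}{N-1}$ if $M=0$. In both cases it is nonzero. So $\Pi$ has total degree $\delta(N-1)+1$, and its top degree part is a nonzero multiple of a power of $c_{d-2}$.

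The normalization of $P_\tau$ has coefficients $c_j(\tau)\sigma^j$, where $\sigma^{d-1}=-1/c_{d-1}(\tau)$. Let $\tau$ tend to a root of $c_{d-1}$, so that $|\sigma|\to\infty$. By Lemma~\ref{lem:conic}(ii), the coefficient of $u^{d-2}$ grows like $\sigma^{d-2}$. The lower coefficients are $O(\sigma^{d-3})$. Therefore $|\Pi|\to\infty$, contradicting Step 1.
\end{proof}

This completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:odd}.

\section{From curves to almost toric fibrations}\label{sec:atf}

Here we prove Theorem~\ref{thm:atf}. The relation between toric models and almost toric fibrations is well known (see e.g.\ \cite{HK22}), and \cite{MS26} uses toric models to classify unicuspidal curves. Our task is to obtain a convex polygon with three prescribed edges.

\subsection{Polygons from shears}

For a primitive vector $w\in\Z^2$, let $T_w(e)=e+\det(e,w)w$. This shear turns $e$ counterclockwise by an angle in $[0,\pi)$, which is zero exactly when $e$ is parallel to $w$. Since $T_{(r,a)}(0,-1)=(r^2,ra-1)$, a vertex with successive primitive edge directions $e$ and $T_w(e)\neq e$ is a $T$-vertex in the sense of \cite[\S4.1]{MS25}. It carries one base-node, with eigendirection $w$.

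A \hl{shear sequence} is a list of primitive vectors $w_1,\dots,w_\ell$ such that the vectors $e_0=(1,0)$ and $e_j=T_{w_j}(e_{j-1})$ turn through a total angle $3\pi/2$, ending at $e_\ell=(0,-1)$. The $j$th step is \hl{idle} if $e_j=e_{j-1}$.

\begin{lemma}\label{lem:idle}
A shear sequence whose last step is not idle can be replaced by one with no idle steps, keeping $\ell$, $w_\ell$, and the subgroup of $\Z^2$ generated by the $w_j$.
\end{lemma}

\begin{proof}
At least two steps are not idle, as each turns by less than $\pi$. So if some step is idle, there are two adjacent steps among the first $\ell-1$ of which exactly one is idle. Let $w$ be the vector of the idle step and $w'$ that of the other. According to their order, use one of the identities
\[
T_{w'}T_w=T_wT_{T_w^{-1}w'},\qquad T_wT_{w'}=T_{T_ww'}T_w.
\]
Afterwards the step with vector $w$ acts on a vector not parallel to $w$, and the other step has the same determinant as before. So neither is idle. The subgroup is unchanged. The total angle is also unchanged, since $T_w$ preserves each half-plane bounded by $\mathbb Rw$. Now repeat.
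\end{proof}

\subsection{Proof of Theorem~\ref{thm:atf}}

The proof of Theorem~\ref{thm:main}(b) gives an exceptional curve in $Y$ which meets the anticanonical cycle $\calN+D$ once, on $D_L$. Contract it. By \cite[Prop.~1.3]{GHK15}, after further blowups at nodes of the cycle, the resulting pair is a blowup of a toric pair at smooth points of its boundary.

Restoring the exceptional curve, we obtain a surface $Y^+$ with an anticanonical cycle $\calN+B_1+\dots+B_r$, where the chain $B_1,\dots,B_r$ lies over the node of $\calN\subset X$. It is obtained from a toric surface by $n_i$ blowups on $B_i$ and $n_0$ blowups on $\calN$, with at least one blowup on $D_L$. Put $\ell=\sum n_i$. Counting blowups gives $\chi(X)=\ell+1$.

The blowups over the node determine primitive vectors $u_0=(0,-1)$, $u_1,\dots,u_r$, $u_{r+1}=(1,0)$, with
\[
\det(u_{i-1},u_i)=1,\qquad u_{i-1}+u_{i+1}=-B_i^2\,u_i.
\]
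They turn through the angle $\pi/2$. For a suitable ordering of the branches of $\calN$, the vector of $D_L$ is $(q,-p)$.

Raise the numbers $B_i^2$ one unit at a time, starting with $D_L$, until they reach their toric values. At each step, recompute the vectors from the recursion, keeping $u_r$ and $u_{r+1}$ fixed. Raising $B_i^2$ applies $T_{u_i}^{-1}$ to $u_0,\dots,u_{i-1}$. At the end the vectors generate the rays of the toric fan, so they turn through $2\pi$ and $u_0=(1,0)$.

Read the shears in reverse order, and put $n_0$ idle steps with vector $(1,0)$ in front. This is a shear sequence of length $\ell$ with $w_\ell=(q,-p)$. Each $w_j$ differs from the corresponding ray generator by an integer combination of $w_1,\dots,w_{j-1}$. So the $w_j$ generate the same subgroup $\Lambda\subset\Z^2$ as the rays which carry blowups. These rays are the meridians of the exceptional curves in the dense torus, whence
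\[
H_1(X\smallsetminus\calN)\cong\Z^2/\Lambda.
\]

By Lemma~\ref{lem:idle} we may assume that no step is idle. Then $e_0,\dots,e_\ell,e_0$ make one full turn, by angles in $(0,\pi)$. They are thus the edge directions of a convex polygon $Q$. It has $\ell$ $T$-vertices, and one Delzant vertex between $e_\ell$ and $e_0$. Moreover
\[
e_{\ell-1}=T_{(q,-p)}^{-1}(0,-1)=(-q^2,pq-1),
\]
as required.

Let $\mathbb A\to Q$ be the almost toric fibration of \cite[\S4.2]{MS25}, with no nodal trade at the Delzant vertex. It has $\ell$ base-nodes, so $\chi(\mathbb A)=\ell+1=\chi(X)$. Since its base is a disk, $\mathbb A$ is diffeomorphic to a rational surface \cite{LS10}.

It remains to distinguish $F_0$ from $F_1$, which is done by the divisibility of $c_1$. If a nodal sphere in a simply connected four-manifold is dual to $c_1$, this divisibility is the order of the first homology of its complement. In $\mathbb A$, the preimage of $\partial Q$ is such a sphere \cite[Prop.~8.2]{Sym03}. The first homology of its complement is $\Z^2$ modulo the vanishing cycles. These are the $w_j$ rotated by a right angle, so this group is again isomorphic to $\Z^2/\Lambda$. Hence $\mathbb A$ is diffeomorphic to $X$. \qed

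\section{A surface where the criterion fails}\label{sec:counter}

The idea is to find a family of cuspidal curves which all pass through a common infinitely near point, and to blow up that point.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Cover $F_2\smallsetminus Z$ by two charts $(x,y)$ and $(\xi,\eta)=(1/x,y/x^2)$. Let $S$ be the class of $\{y=0\}$. The curve
\[
C_0=\{x=y^3\}\cup\{\xi^5=\eta^3\}
\]
is rational, has class $3S$, and has a $(5,3)$ cusp as its only singularity. Let $X$ be the blowup of $F_2$ at the first five infinitely near points $y_1,\dots,y_5$ of $C_0$ at $(x,y)=(0,0)$. Put
\[
A=3S-e_1-e_2-e_3-e_4,\qquad\text{so that}\qquad A^2=14,\quad c_1(A)=8.
\]
The class $A$ is nef, since it is pulled back from the class of the irreducible curve $C_0$ on the four-point blowup.

Move $y_5$ slightly along the fourth exceptional curve, off $C_0$. The new complex structure is still tamed by any given K\"ahler form on $X$, and $C_0$ now has class $A$. So $A$ contains a $(5,3)$-unicuspidal rational symplectic curve, of index $2(8-5-3)=0$.

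Suppose that $A$ contains such an algebraic curve, and let $C\in|3S|$ be its image in $F_2$. Then $C$ is smooth at $y_1$, passes through $y_1,\dots,y_4$, and avoids $y_5$. It has contact order three with the fiber $x=0$. So it meets that fiber only once, and its cusp lies over some $\xi_0\in\C$.

Completing the cube, we write $C$ as
\[
\eta_1^3+a(\xi)\eta_1+b(\xi)=0,\qquad\eta_1=\eta-h(\xi),
\]
where $h,a,b$ have degrees at most $2,4,6$. Since $C$ meets the fiber $\xi=\infty$ only once, $\deg a\leq3$ and $\deg b\leq5$. At the cusp the three roots $\eta_1$ sum to zero, so they vanish to order $5/3$ in $\xi-\xi_0$. Hence $a$ vanishes to order at least $4$ at $\xi_0$, and $b$ to order $5$. Therefore $a=0$ and $b=-c(\xi-\xi_0)^5$ with $c\neq0$.

In the first chart, $C$ thus has the equation
\[
\big(y-x^2h(1/x)\big)^3=c\,x(1-\xi_0x)^5.
\]
As $C$ passes through the origin, the polynomial $x^2h(1/x)$ vanishes at $x=0$. Solving for $x$ gives $x=y^3/c+O(y^5)$. Passing through $y_4$ means that $c=1$. Since there is no $y^4$ term, $C$ then also passes through $y_5$, a contradiction.
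\end{proof}

\end{document}
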